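# Infinite order and density in the SO(3) TQFT representations from the action on homology

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

For a prime $p\ge5$, the $\mathrm{SO}(3)$ TQFT gives a projective unitary representation $(\rho_p,V_p)$ of the mapping class group $M_g$ of a closed oriented surface $\Sigma$ of genus $g$. Larsen and Wang [LW] proved that its image is dense for $g\ge2$. Detcherry, Godfard and Santharoubane [DGS] extended this to punctured surfaces of genus at least $3$. These theorems concern the whole group. We ask how large the image of a given *subgroup* is, and show that the action on homology goes a long way toward deciding this.

For cyclic subgroups the expected answer is the conjecture of Andersen, Masbaum and Ueno [AMU]: a pseudo-Anosov class should have infinite order at all large levels. It was proved for the four-holed sphere [AMU] and the one-holed torus [Sa], for homological pseudo-Anosov braids [EJ], and for certain point-pushing maps [MS] and monodromies of fibered links [DK]. Detcherry [D] proved it at prime levels for the derived subgroup of the Johnson kernel. We prove it at prime levels for every class of positive homological entropy on a surface with boundary.

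**Theorem 1.** *Let $f$ be a mapping class of a compact oriented surface of genus $g\ge1$ with non-empty boundary, fixing the boundary pointwise. Let $P$ be its characteristic polynomial on the first homology of the capped surface, and $\|P\|$ the largest absolute value of a coefficient. Suppose $P$ has a root off the unit circle. Then for every prime $p>4^g+\|P\|$ there is a labeling of the boundary for which $f$ has infinite order in the projective $\mathrm{SO}(3)$ representation at level $p$.*

This covers every pseudo-Anosov map with orientable foliations on such a surface, since its dilatation is a root of $P$ up to sign.

Our second theorem carries density from $M_g$ to every subgroup that is large on homology. Such a subgroup may be free, have infinite index, and contain no power of a Dehn twist.

**Theorem 2.** *Let $g\ge2$, and let $\Gamma\subset M_g$ be a subgroup whose image in $\mathrm{Sp}_{2g}$ is Zariski dense. For every sufficiently large prime $p$, one of the following holds.*

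*(a) $\rho_p(\Gamma)$ is dense in $\mathrm{PU}(V_p)$.*

*(b) $g\ge3$, the group $\Gamma$ preserves a non-trivial decomposition $V_p=V'\oplus V''$, and the closure of $\rho_p(\Gamma)$ contains the image of $\mathrm{SU}(V')\times\mathrm{SU}(V'')$.*

Case (b) occurs for the hyperelliptic mapping class group, and it forces the Johnson–Morita class of $\Gamma$ to vanish (§6). We do not prove that it occurs only for hyperelliptic subgroups. Nor do we settle the full conjecture of [AMU]: Theorem 1 says nothing about closed surfaces, composite levels or the Torelli group.

Both proofs start from the description by Gilmer and Masbaum [GM1–GM3] of the TQFT in characteristic $p$. Their integral lattice was first applied to the conjecture in [D]. Theorem 1 follows from a Galois argument and a character identity resembling the Melvin–Morton formula.

For Theorem 2 we study the action of $\Gamma$ near the trivial character, using the completed skein algebra of Tsuji [Ts] and a Levi splitting in the spirit of Hain [Ha]. The main point is that this action cannot have too much formal symmetry. A formal symmetry would converge everywhere, because the limit set of $\Gamma$ is not pluripolar. It would then move the singular points of twisted cohomology to regular points.

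## §1. The SO(3)-TQFT modulo $h$

Let $\zeta$ be a primitive $p$th root of unity. Put $d=(p-1)/2$, $h=1-\zeta$ and $A=-\zeta^{d+1}$, and write $[n]_t=(t^n-t^{-n})/(t-t^{-1})$. Let $\Sigma^\circ$ be $\Sigma$ minus an open disc. For a label $c\in\{0,2,\dots,p-3\}$, let $V_{p,c}$ be the space attached to $\Sigma^\circ$ in [BHMV], so that $V_{p,0}=V_p$. We use three known facts.

**(A)** [GM1] The space $V_{p,c}$ contains a free $\mathbb Z[\zeta]$-lattice $\Lambda_c$ stable under the Dehn twists, normalized to have $p$th roots of unity as eigenvalues. For a framed knot $K\subset\Sigma\times[0,1]$, the operator $K+2$ maps $\Lambda_0$ into $h\Lambda_0$. A non-separating simple curve $\alpha$ splits $V_p$ into $d$ summands, indexed by the odd $j\in[1,p-2]$. On these, $\alpha$ acts by $-\zeta^j-\zeta^{-j}$ and the twist $t_\alpha$ acts by $\zeta^{(j^2-1)/2}$.

**(B)** [GM2, GM3] The mapping class group acts on the composition factors of $\Lambda_c/h\Lambda_c$ through $\mathrm{Sp}_{2g}(\mathbb F_p)$. These factors are restrictions of irreducible rational representations of $\mathrm{Sp}_{2g}$, whose formal characters add up to
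$$\chi_c(t_1,\dots,t_g)=\sum_{0\le a_1,\dots,a_g<d}N_a^c\prod_{i=1}^g[d-a_i]_{t_i}.$$
Here $N^c_a$ is the multiplicity of $c$ in the fusion product of $2a_1,\dots,2a_g$.

**(C)** [GM2, GM3] The module $F=\Lambda_0/h\Lambda_0$ has a submodule $F^-$ with quotient $F^+$. They are absolutely irreducible, with highest weights
$$\lambda^+=(d-1,\dots,d-1),\qquad \lambda^-=(d-1,\dots,d-1,d-2,d-2,d-2),$$
except that $F^-=0$ for $g=2$.

**Lemma 1.** *There is $\kappa\in\mathbb F_p^\times$ such that $(\alpha+2)/h$ acts on $F$ as $\kappa\log t_\alpha$ for every non-separating simple curve $\alpha$.*

*Proof.* Write $\mathbb Z_p[\zeta]/h^{p-1}=\mathbb F_p[\hbar]/\hbar^{p-1}$ with $\zeta=\exp\hbar$, and lift $\hbar$ to a uniformizer. Put $\ell=(\alpha+2)/\hbar$ and $w_j=\hbar j^2/2$. Modulo $h^{p-2}$, the eigenvalues of $t_\alpha$ are $\zeta^{-1/2}\exp w_j$. Those of $\ell$ are $\ell_j=-2w_j+\hbar Q(w_j)$, where $Q$ is an integral polynomial independent of $j$.

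Solve for $w_j$ by successive substitution. This gives an integral polynomial $R(x)$, congruent modulo $h$ to the truncated series $\exp(-x/2)$, such that the eigenvalues of $t_\alpha-R(\ell)$ are divisible by $h^{p-2}$. The differences of the $d$ numbers $\ell_j$ have valuation $1$. So Lagrange interpolation puts $t_\alpha-R(\ell)$ in $h\,\mathbb Z_p[\zeta][\ell]$. Finally, $\prod_j(\ell-\ell_j)=0$ gives $\ell^d=0$ on $F$. ∎

**Lemma 2.** *Let $z\neq1$ be a $p$th root of unity. Put $w=z^2+z^{-2}$ and $D(t)=\sum_{|n|\le d}t^n$. Then*
$$\prod_{i=1}^g(t_i+t_i^{-1}-w)\cdot\sum_c[c+1]_z\,\chi_c(t)=\prod_{i=1}^gD(t_i).\tag{1}$$
*Moreover, $\dim F^+\ne\dim F^-$.*

*Proof.* The map $c\mapsto[c+1]_z$ is a character of the fusion ring. So the sum over $c$ equals $\prod_i\sum_a[d-a]_{t_i}[2a+1]_z$. We have $(t+t^{-1})[n]_t=[n+1]_t+[n-1]_t$ and $w[n]_z=[n+2]_z+[n-2]_z$. Since $[0]_t=[p]_z=0$, telescoping gives
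$$(t+t^{-1}-w)\sum_{a=0}^{d-1}[d-a]_t[2a+1]_z=[d+1]_t+[d]_t=D(t).$$
This proves (1).

Now use $\sum_z|z-z^{-1}|^2[c+1]_z=2p\,\delta_{c,0}$. By (1), the number $\chi_0(-1,\dots,-1)$ is, up to sign, a positive combination of the positive numbers $(2+w)^{-g}$. By (C), it equals $\pm(\dim F^+-\dim F^-)$. ∎

## §2. Case of one mapping class

*Proof of Theorem 1.* Label all boundary components but one by $0$. This reduces us to $\Sigma^\circ$. Writing $f$ as a product of Dehn twists gives operators $f_c\in\mathrm{GL}(\Lambda_c)$ whose determinants are roots of unity. Suppose that they all have finite projective order. Then they all have finite order.

Fix a prime of $\overline{\mathbb Q}$ above $h$. Let $t_1^{\pm1},\dots,t_g^{\pm1}$ be the roots of unity of order prime to $p$ that reduce to the roots of $P$. The prime-to-$p$ part of $f_c$ is a power of $f_c$, so its trace lies in $\mathbb Z[\zeta]$. Its eigenvalues are determined by their reductions, so by (B) this trace is $\chi_c(t)$.

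Put $R(y)=\prod_i(y-t_i-t_i^{-1})$. No $D(t_i)$ vanishes, because the roots of $D$ have order $p$. By (1), the values of $R$ at the $d$ distinct points $w\in\mathbb Q(\zeta)$ are non-zero, and their ratios lie in $\mathbb Q(\zeta)$. As $d\ge g+1$, interpolation shows that $R$ is proportional to a polynomial over $\mathbb Q(\zeta)$. Being monic, it is defined over $\mathbb Q(\zeta)$.

The coefficients of $R$ are also integers of a cyclotomic field of conductor prime to $p$. Hence they lie in $\mathbb Z$. So $Q(x)=\prod_i(x-t_i)(x-t_i^{-1})$ belongs to $\mathbb Z[x]$, is congruent to $P$ modulo $p$, and satisfies $\|Q\|\le4^g$. The bound on $p$ forces $P=Q$. This is a contradiction, since the roots of $Q$ lie on the unit circle. ∎

## §3. Limit sets and formal power series

In this section $\Gamma$ is a Zariski dense subgroup of $\mathrm{Sp}_{2g}(\mathbb R)$. By [BL], it contains an element $f$ with distinct positive eigenvalues. Take eigencoordinates $\xi_0,\dots,\xi_{2g-1}$ on $\mathbb C^{2g}$, with $\xi_0$ belonging to the largest eigenvalue. Let $B$ be the unit polydisc in the chart $\xi_0=1$ of projective space.

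Let $\Gamma^+$ be the semigroup of those $\sigma\in\Gamma$ such that $\sigma\overline B\subset\frac12\overline B$ and $|(\sigma\xi)_0|\ge2|\xi_0|$ for all $\xi$ lying over $\overline B$. Replacing $f$ by a power, we may assume $f\in\Gamma^+$.

**Lemma 3.** *There are a finite set $\Phi\subset\Gamma^+$, a compact set $K\subset\overline B$ with $K\subset\bigcup_{\sigma\in\Phi}\sigma K$, and a constant $C$, such that*
$$\sup_B|Q|\le C^n\sup_K|Q|$$
*for every polynomial $Q$ of degree at most $n$.*

The proof adapts the doubling-index method of [LoM].

*Proof.* We first show that $\Gamma^+\cdot0$ lies in no proper analytic subset of $B$. If $y=\sigma\cdot0$ is in the chart, with $\sigma\in\Gamma$, then $f^k\sigma f^l\in\Gamma^+$ for some $l$ and all large $k$. So $f^ky\in\Gamma^+\cdot0$ for large $k$.

Suppose that a non-zero germ $G$ at $0$ vanishes on $\Gamma^+\cdot0$. Group its monomials by their eigenvalue under $f$, and let $G_\mu$ be the non-zero group with the largest eigenvalue $\mu$. This is a polynomial, and $G_\mu(y)=\lim\mu^{-k}G(f^ky)=0$. The points $y$ are Zariski dense, so this is impossible.

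For a plurisubharmonic $u\not\equiv-\infty$ on $B$ that is bounded above, put $N(u)=\sup_Bu-\sup_{B/2}u$. We claim that there are a finite $\Phi\subset\Gamma^+$ and a constant $C_1$ such that each $u$ has some $\sigma\in\Phi$ with
$$N(u\circ\sigma)\le\tfrac12N(u),\qquad\sup_Bu\circ\sigma\ge\sup_Bu-C_1N(u).\tag{2}$$

If $N(u)=0$, then $u$ is constant. Otherwise normalize so that $\sup_Bu=0$ and $N(u)=1$. Then $u$ lies in the family $\mathcal P$ of plurisubharmonic functions with $u\le0$ and $\sup_{B/2}u\ge-1$. This family is compact in $L^1_{\rm loc}$.

Let $u\in\mathcal P$ and $\epsilon>0$. By Siu's theorem [Si], the points where $u$ has Lelong number at least $\epsilon$ form a proper analytic subset. So for some $\sigma\in\Gamma^+$, the function $u\circ\sigma$ has Lelong number less than $\epsilon$ at $0$.

Put $m_k=\sup_{f^kB}u\circ\sigma$. The set $f^kB$ contains $\theta^kB$ for a fixed $\theta>0$. So if $\epsilon$ is small, $m_k\ge-k/3$ for large $k$. Hence $m_k-m_{k+1}<1/2$ for some $k$. Since $fB\subset B/2$, this gives $N(u\circ\sigma f^k)<1/2$.

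For $\tau\in\Gamma^+$, the suprema over $\tau B$ and $\tau(B/2)$ are continuous functions on $\mathcal P$, by Hartogs' lemma. The claim now follows by compactness.

Let $K$ be the intersection over $i$ of the sets $\bigcup\sigma_1\cdots\sigma_i\overline B$, with all $\sigma_j\in\Phi$. Iterating (2) and using upper semicontinuity, we get $\sup_Ku\ge\sup_Bu-2C_1N(u)$. Apply this to $u=\log|Q|$, for which $N(u)\le n\log2$. ∎

The next lemma is a convergence theorem of Hartogs type; compare [LeM].

**Lemma 4.** *Let $S$ be a vector of formal power series on $\mathbb C^{2g}$. Suppose that for each $\sigma\in\Gamma$ there is an entire matrix function $B_\sigma$ with $S(\sigma\xi)=B_\sigma(\xi)S(\xi)$. Then $S$ is entire.*

*Proof.* Let $S_n$ be the homogeneous part of degree $n$, and put $a_n=\sup_{z\in K}|S_n(1,z)|$. For $z\in K$ we can write $(1,z)=\sigma(\tau(1,z'))$ with $\sigma\in\Phi$, $z'\in K$ and $\tau$ a scalar of modulus at most $1/2$. Comparing terms of degree $n$ gives
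$$a_n\le2^{-n}\sum_{j=0}^nb_ja_{n-j},$$
where $b(R)=\sum b_jR^j$ is finite for all $R>0$. Thus $a_nR^n\le2^{-n}b(R)\max_{k\le n}a_kR^k$. It follows that $a_nR^n$ is bounded for every $R$. By Lemma 3, the supremum of $|S_n|$ on the unit polydisc of $\mathbb C^{2g}$ decays faster than any exponential. ∎

## §4. Twisted cohomology and the skein algebra

From now on, $g\ge2$ and $\Gamma$ is as in Theorem 2. Choose finitely many elements of $\Gamma$ generating a Zariski dense subgroup of $\mathrm{Sp}_{2g}$. Lift them to $\Sigma^\circ$, and let $\widetilde\Gamma$ be the group that the lifts generate. It acts on the free group $\pi=\pi_1(\Sigma^\circ)$, fixing the boundary word $\partial$. Put $H=H_1(\Sigma;\mathbb Q)$, and let $\omega$ denote the intersection form on $H$ and on its dual.

We introduce two objects on which $\widetilde\Gamma$ acts.

*Cocycles.* For $\xi\in H^1(\Sigma;\mathbb C)$, let $Z_\xi$ be the space of maps $c:\pi\to\mathbb C$ with $c(ab)=c(a)+e^{\xi(a)}c(b)$. Evaluation on generators identifies it with $\mathbb C^{2g}$. The group $\widetilde\Gamma$ acts on this trivial bundle by Magnus matrices, whose entries are Laurent polynomials in $e^\xi$.

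The section $\beta=e^\xi-1$ and the functional $\beta^*(c)=c(\partial)$ are invariant. Their leading terms at $0$ are $\xi$ and $\pm\omega(\xi,\cdot)$. The sheaf $\mathcal H=\ker\beta^*/\operatorname{im}\beta$ is periodic under the lattice $2\pi iH^1(\Sigma;\mathbb Z)$. Off this lattice it is locally free, with fibers $H^1(\Sigma;e^\xi)$. Let $\widehat Z$ be the $\mathbb Q[[\xi]]$-module of formal sections of $Z$ at $0$.

*Skeins.* Let $\mathcal S$ be the Kauffman bracket skein algebra of $\Sigma^\circ$ over $\mathbb Z[A^{\pm1}]$, with $A$ now an indeterminate. Put $\eta=A+1$. Let $\mathfrak m$ be the ideal generated by $\eta$ and the elements $K+2$, where $K$ is a knot.

The ring $\mathcal S/\eta$ is commutative and finitely generated. Over $\mathbb Q$ it is the $\mathrm{SL}_2$ character ring of $\pi$, with $K$ corresponding to $-\operatorname{tr}K$ [PS]. Put $\{a,b\}=(ab-ba)/\eta$. Modulo $\eta$ this is a non-zero multiple of Goldman's bracket, which vanishes at the trivial character. So $\mathfrak m$ is a Lie algebra, and its powers are Lie ideals.

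Let $\widehat{\mathcal S}$ be the $\mathfrak m$-adic completion of $\mathcal S\otimes\mathbb Q$. Sending the generators of $\pi$ to $\exp x_i$, with $x_i\in\mathfrak{sl}_2$, identifies $\mathcal O=\widehat{\mathcal S}/\eta$ with the ring of invariant power series in $x_1,\dots,x_{2g}$. The *order* of an element of $\mathcal O$ is its order of vanishing in the $x_i$.

By classical invariant theory, the associated graded ring is generated by the quadratic invariants $\operatorname{tr}(x_ix_j)$, forming $\mathrm{Sym}^2H$, and the cubic invariants $\operatorname{tr}(x_i[x_j,x_k])$, forming $\Lambda^3H$. A product of two cubic invariants is a polynomial in the quadratic ones.

Let $\mathcal G$ be the inverse limit of the Zariski closures of $\widetilde\Gamma$ acting on the spaces $\widehat{\mathcal S}/\mathfrak m^n\oplus\widehat Z/(\xi)^n$. It is an extension of $\mathrm{Sp}_{2g}$ by a pro-unipotent group, whose Lie algebra we call $\mathfrak u$. Fix a Levi subgroup $L\cong\mathrm{Sp}_{2g}$ defined over $\mathbb Q$ [Mos].

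An $L$-stable complement to $(\xi)\widehat Z$ identifies $\widehat Z$ with $\mathbb Q[[\xi]]\otimes H^*$, on which $L$ acts linearly. In this frame, $L$-invariance forces $\beta=\xi$ and $\beta^*=\pm\omega(\xi,\cdot)$ exactly. So the completion of $\mathcal H$ at $0$ is the completion of the torsion-free graded module $\xi^\perp/\xi$. This module defines a homogeneous bundle $\mathcal N$ of rank $2g-2$ on $\mathbb P^{2g-1}$.

Each $\delta\in\mathfrak u$ acts $\mathbb Q[[\xi]]$-linearly, and its part of degree $n\ge1$ is a section of $(\operatorname{End}\mathcal N)(n)$. The bundle $\operatorname{End}\mathcal N$ is the sum of $\mathrm{Sym}^2\mathcal N$, the primitive part $\Lambda^2_0\mathcal N$, and the scalars. The Borel–Weil theorem gives
$$H^0\big((\operatorname{End}\mathcal N)(n)\big)=W_{(n,2)}\oplus W_{(n,1,1)}\oplus W_{(n)}.\tag{3}$$
Here $W_\mu$ is the irreducible $L$-module of highest weight $\mu$. It is zero unless $\mu$ is a partition with at most $g$ parts.

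Let $\mathcal D$ be the set of $n$ such that some $\delta\in\mathfrak u$ has a non-scalar part of degree $n$. No module occurs twice in (3), even as $n$ varies. So for $n\in\mathcal D$, the image of $\mathfrak u$ contains $W_{(n,2)}\neq0$ or $W_{(n,1,1)}\neq0$.

**Lemma 5.** *The set $\mathcal D$ contains all large even integers.*

*Proof.* The first two summands of (3), when non-zero, evaluate onto the whole fibers of $\mathrm{Sym}^2\mathcal N$ and $\Lambda^2_0\mathcal N$. Any two non-zero such fibers, equal or not, have non-zero bracket in $\mathfrak{gl}_{2g-2}$. Hence $\mathcal D$ is closed under addition.

If the lemma fails, then $\mathcal D$ is empty or has greatest common divisor at least $3$. In either case there is a non-real root of unity $t$ with $t^n=1$ for all $n\in\mathcal D$.

Let $\mathcal E$ be the double dual of the sheaf $\operatorname{End}\mathcal H$, and let $\mathcal E_t$ be its pullback by $\xi\mapsto t\xi$. The completion of $\mathcal E$ at $0$ is graded. Multiplying its part of degree $n$ by $t^n$ commutes with $L$. It also commutes with $\mathfrak u$, since scalars act trivially on $\mathcal E$. We obtain a $\widetilde\Gamma$-equivariant isomorphism $\Theta$ from the completion of $\mathcal E_t$ at $0$ to that of $\mathcal E$.

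These sheaves are pulled back from algebraic sheaves on a torus. So we can choose finitely many global sections $e_i$ generating $\mathcal E_t$, and finitely many $e_j'$ generating the dual of $\mathcal E$. By Cartan's Theorem B, an element of $\widetilde\Gamma$ sends each generator to a combination of the generators with entire coefficients. Hence the series $e'_j(\Theta e_i)$ satisfy the hypothesis of Lemma 4, and are entire.

Every global relation among the $e_i$, or among the $e'_j$, is satisfied by these functions formally, and therefore identically. Since $\mathcal E$ is reflexive, $\Theta$ extends to a map of sheaves on $\mathbb C^{2g}$. The same holds for $\Theta^{-1}$. The two maps are inverse near $0$, and so everywhere, because the sheaves are torsion-free. Thus $\mathcal E_t\cong\mathcal E$.

The sheaf $\mathcal E$ is not free at $0$. If it were, the self-dual bundle $\operatorname{End}\mathcal N$, of rank at least $4$, would be a sum of line bundles. It would then have two independent sections, contrary to (3).

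So $\mathcal E$ fails to be locally free exactly on $2\pi iH^1(\Sigma;\mathbb Z)$. This set is not stable under multiplication by $t$, which contradicts $\mathcal E_t\cong\mathcal E$. ∎

Call an element of $\widehat{\mathcal S}$ *even* if it is fixed by $-1\in L$.

**Lemma 6.** *(i) The completed ideal $\widehat{\mathfrak m}$ contains an $L$-stable Lie subalgebra $\mathfrak s\cong\mathfrak{sp}_{2g}$ lifting $\mathrm{Sym}^2H$. Together with $\eta$, it generates the even subalgebra topologically. On that subalgebra, $s\mapsto\{s,\cdot\}$ is the differential of the action of $L$.*

*(ii) The space $(\mathfrak m/\mathfrak m^2)\otimes\mathbb Q$ is spanned by $\eta$ and the elements $\alpha+2$, with $\alpha$ simple and non-separating.*

*Proof.* (i) The even part of $\widehat{\mathfrak m}/(\eta,\widehat{\mathfrak m}^2)$ is $\mathrm{Sym}^2H$. Its bracket is $L$-invariant, and is non-zero on two curves that meet once. So this Lie algebra is $\mathfrak{sp}_{2g}$. The equivariant Levi theorem [Mos], applied successively modulo each $\widehat{\mathfrak m}^n$, gives $\mathfrak s$.

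The even part of $\operatorname{gr}\mathcal O$ is generated by the quadratic invariants, which proves the second assertion. The two derivations in the third assertion agree on $\mathfrak s$ and on $\eta$.

(ii) Work modulo $\eta$. The leading term of $\alpha+2$ is a fixed non-zero multiple of $[\alpha]^2$, and these squares span $\mathrm{Sym}^2H$. For a bounding pair $\alpha$, $\alpha[a,b]$, the difference has leading term proportional to $\alpha\wedge a\wedge b$. These elements span $\Lambda^3H$; compare [Ts]. ∎

Take a symplectic basis $a_i,b_i$ of $H$, and let $e_{ij}\in\mathfrak s$ lift $a_ia_j$. The $e_{ij}$ span an abelian subalgebra $\mathfrak n$. For $k\ge2$, put
$$\Delta_j=e_{11}e_{jj}-e_{1j}^2,\qquad X_k=e_{11}^{k-2}\Delta_2 .$$

**Lemma 7.** *For every large $k$ there is $\delta\in\mathfrak u$ such that $\delta(s)\equiv\{X_k,s\}$ modulo $\widehat{\mathfrak m}^{k+1}$ for all $s\in\mathfrak s$.*

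*Proof.* By Lemma 5, $n=2k-2$ lies in $\mathcal D$. Choose a highest weight vector $\delta\in\mathfrak u$, of weight $\mu=(n,2)$ or $(n,1,1)$, that acts on $\xi^\perp/\xi$ as a non-zero endomorphism $E(\xi)$ of degree $n$.

As $n$ is even, $\delta$ preserves the even subalgebra. Its restriction to $\mathfrak s$ is a cocycle. By Whitehead's lemma, $\delta(s)=\{Y,s\}$ for a unique even $Y$ with no $L$-invariant component. By uniqueness, $Y$ is zero or a highest weight vector of weight $\mu$.

Consider the graded algebra generated in degree $1$ by $\mathfrak s$ and a central element $\eta$, with relations $ss'-s's=\eta\{s,s'\}$. By Lemma 6, its completion maps $L$-equivariantly onto the even subalgebra. Lift $Y$ to a highest weight vector there.

The coordinates of $\mu$ add up to $2k$. So the lift has no terms of degree less than $k$, and its term of degree $k$ lies in $\mathrm{Sym}^k\mathfrak n$. As a $\mathrm{GL}_g$-module, $\mathrm{Sym}\,\mathfrak n$ is multiplicity-free, and involves only partitions with even parts. Hence this term is $bX_k$ for some $b\in\mathbb Q$. It remains to show that $b\ne0$.

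Let $\mathfrak a\subset\mathcal O$ be the ideal of functions vanishing on diagonal representations. For $c\in Z_\xi$ and $c'\in Z_{-\xi}$, the formula
$$a\mapsto\begin{pmatrix}1&\epsilon c(a)\\ \epsilon'c'(a)&1\end{pmatrix}\begin{pmatrix}e^{\xi(a)/2}&0\\0&e^{-\xi(a)/2}\end{pmatrix}$$
defines a representation of $\pi$ modulo $(\epsilon,\epsilon')^2$. Since $\pi$ is free, it lifts to an $\mathrm{SL}_2$ representation modulo $(\epsilon^2,\epsilon'^2)$.

The differential of any $G\in\mathfrak a$ vanishes at diagonal representations, by invariance under the diagonal torus. So the value of $G$ on the lift has the form $\epsilon\epsilon'\operatorname{Hess}G(c,c')$, and does not depend on the lift. The bilinear form $\operatorname{Hess}G$ vanishes on coboundaries, and therefore induces a form on $\mathcal H_\xi\times\mathcal H_{-\xi}$. The map $\operatorname{Hess}$ lowers order by at most $2$. It is $\widetilde\Gamma$-equivariant, and hence $\mathcal G$-equivariant.

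Restriction to diagonal representations is an $L$-equivariant map $\mathcal O\to\mathbb Q[[\xi]]$, so it sends $\mathfrak s$ exactly to the quadratic forms. For $u,v\in H$, write $s_{uv}\in\mathfrak s$ for the lift of $uv$. It follows that $G=s_{uu}s_{vv}-s_{uv}^2$ lies in $\mathfrak a$. Expanding this Gram determinant shows that the leading term of $\operatorname{Hess}G$ is a non-zero multiple of $l(c)l(c')$, where
$$l(c)=\xi(u)c(v)-\xi(v)c(u).$$

Suppose $b=0$. Then each $\delta(s)$ has order at least $2k+2=n+4$ in $\mathcal O$, so $\delta G$ has order at least $n+6$. Hence $\delta\operatorname{Hess}G$ has no term of degree $n+2$. Since $E(-\xi)=E(\xi)$, this says that
$$l(Ec)\,l(c')+l(c)\,l(Ec')=0\qquad(c,c'\in\xi^\perp/\xi).$$
For $\xi\neq0$, every linear form on $\xi^\perp/\xi$ arises as $l$. Taking $c=c'$ gives $E=0$, a contradiction. ∎

## §5. Case of a Zariski dense subgroup

We first show that two of the operators $X_k$ generate a very large Lie algebra modulo $p$.

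**Lemma 8.** *Fix $k\ge3$, and let $p$ be large. Let $\mathfrak k\subset\operatorname{End}F^+\times\operatorname{End}F^-$ be a Lie subalgebra that is stable under $\mathrm{Sp}_{2g}(\mathbb F_p)$ and contains the images of $X_k$ and $X_{k+1}$. Then $\mathfrak k\supset\mathfrak{sl}(F^+)\times\mathfrak{sl}(F^-)$.*

*Proof.* A long root vector $e$ satisfies $e^d=0$ on $F^\pm$. So conjugation by $\exp(te)$ is a polynomial in $t$ of degree less than $p$, and $\mathfrak k$ is stable under $\operatorname{ad}e$. Hence $\mathfrak k$ is stable under $\mathfrak{sp}_{2g}$.

Let $\mathfrak p\subset\mathrm{Sym}\,\mathfrak n$ be the space of polynomials whose action lies in $\mathfrak k$. It is stable under permutations of the indices. It is also closed under $\langle Q,Q'\rangle_i=[[y_i,Q],Q']$, where $y_i$ is a root vector opposite to $e_{ii}$. For a suitable scaling of $y_i$, this operation is the symmetric biderivation whose non-zero values on generators are
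$$\langle e_{ii},e_{ii}\rangle_i=4e_{ii},\qquad\langle e_{ii},e_{ij}\rangle_i=2e_{ij},\qquad\langle e_{ij},e_{il}\rangle_i=e_{jl}\qquad(j,l\ne i).$$
One computes $\langle X_m,X_{m'}\rangle_2=4X_{m+m'-1}$. Since $k-1$ and $k$ are coprime, $\mathfrak p$ contains $X_m$ for all $m\ge m_0$, with $m_0$ depending only on $k$.

*A rank one element.* Let $W$ be one of the non-zero modules $F^\pm$. Let $\lambda$ be its highest weight, and put $r=\lambda_1$. On $W$ we have $e_{11}^{r+1}=0$. Conjugating gives $(e_{11}+2te_{1j}+t^2e_{jj})^{r+1}=0$. The coefficient of $t^2$ yields
$$e_{11}^{r-1}\Delta_j=\frac{2r+1}{2r}\,e_{11}^re_{jj}\quad\text{on }W.\tag{4}$$
Here $2r+1\le p-2$. So $X_{r+1}\in\mathfrak p$ acts on $W$ as a non-zero multiple of $e_{11}^re_{22}$.

Let $Q$ be a monomial in $e_{22},\dots,e_{gg}$, and let $m\geq m_0$. Using $\langle e_{11},\Delta_j\rangle_1=4\Delta_j$ and (4), we get
$$\langle e_{11}^rQ,\ e_{jj}^{m-2}\Delta_j\rangle_1=2(2r+1)\,e_{11}^rQ\,e_{jj}^{m-1}\quad\text{on }W.$$
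All the $\lambda_j$ are large. Applying this for $j=2,\dots,g$, we obtain an element of $\mathfrak p$ of weight $2\lambda$ that acts on $W$ as $T=\prod_ie_{ii}^{\lambda_i}$.

The operator $T$ is non-zero on the lowest weight vector, by $\mathfrak{sl}_2$ theory. It kills every other weight space, because no weight is longer than $\lambda$. Thus $T$ is a multiple of $T_v=v\,B(v,\cdot)$, where $v$ is a highest weight vector and $B$ is the invariant bilinear form on $W$.

*Transvections.* Let $\mathfrak k_W$ be the image of $\mathfrak k$ in $\operatorname{End}W$. Let $J$ be the group generated by the transvections $1+T'$, where $T'\in\mathfrak k_W$ has rank one and square zero. Conjugation by $1+T'$ is $\exp\operatorname{ad}T'$, so $J$ normalizes $\mathfrak k_W$.

The group $J$ contains $1+T_u$ for each $u$ in the $\mathrm{Sp}_{2g}(\mathbb F_p)$-orbit of $v$, and this orbit spans $W$. Any two vectors of the orbit pair non-trivially with a third, since the big Bruhat cell contains more than half of the group. It follows that $J$ is irreducible.

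McLaughlin [ML] proved that an irreducible linear group generated by full transvection subgroups, over a field other than $\mathbb F_2$, is special linear or symplectic. If $J=\mathrm{SL}(W)$, then the conjugates of $T$ span $\mathfrak{sl}(W)$.

Suppose $J$ is symplectic. It is normalized by $\mathrm{Sp}_{2g}(\mathbb F_p)$, so its form is $B$, and $\mathfrak k_W\supset\mathfrak{sp}(W,B)$. Let $X$ be whichever of $X_k$, $X_{k+1}$ has even degree. It is self-adjoint for $B$ and nilpotent. It is non-zero on $W$ by (4). Choose $u$ with $u'=Xu\ne0$. Then $u$ and $u'$ are independent, $B(u,u')=0$, and
$$[X,T_u]=u'B(u,\cdot)-uB(u',\cdot).$$
Adding $u'B(u,\cdot)+uB(u',\cdot)\in\mathfrak{sp}(W,B)$ shows that $u'B(u,\cdot)\in\mathfrak k_W$. The corresponding transvection is not symplectic, a contradiction. So $\mathfrak k_W\supset\mathfrak{sl}(W)$.

Finally, an element of weight $2\lambda^+$ acts as zero on $F^-$. Hence $\mathfrak k\supset\mathfrak{sl}(F^+)\times0$, and the lemma follows on taking brackets. ∎

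*Proof of Theorem 2.* Fix $k_0\ge3$ such that Lemma 7 holds for $k_0$ and $k_0+1$, and let $k$ be either of these two numbers. Take $p$ so large that $L$, $\mathfrak s$, $\delta$ and the identities of Lemmas 6 and 7, read modulo $\mathfrak m^{k+1}$, have good reduction at $p$.

Put $\Lambda=\Lambda_0\otimes\mathbb Z_p$. The element $\eta$ specializes to a unit multiple of $h$. By (A), $\varphi(a)=a/\eta$ defines a homomorphism of Lie algebras
$$\varphi:(\mathfrak m/\mathfrak m^{k+1})\otimes\mathbb F_p\to\operatorname{End}(\Lambda/\eta^k\Lambda).$$
It satisfies $\rho_p(f)\varphi(a)\rho_p(f)^{-1}=\varphi(fa)$.

Let $\mathfrak g\subset\mathfrak{gl}(V_p)$ be the Lie algebra of the Zariski closure of the group of all linear lifts of $\rho_p(\Gamma)$. It is defined over $\mathbb Q(\zeta)$. By unitarity it acts semisimply, and modulo scalars it is the complexified Lie algebra of the closure of $\rho_p(\Gamma)$. Let $\overline{\mathfrak g}\subset\operatorname{End}F$ be the reduction of $\mathfrak g\cap\operatorname{End}\Lambda$.

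**Step 1.** *The algebra $\mathfrak s$ acts on $F^\pm$ by the differential of the action of $\mathrm{Sp}_{2g}$. As an $\mathfrak s$-module, $\Lambda/\eta^k\Lambda$ is a direct sum of free modules $\Lambda^\pm$ that reduce to $F^\pm$. An operator commuting with $\varphi(\mathfrak s)$ is scalar on each of them.*

*Proof.* By Lemmas 1 and 6(ii), $\varphi(s)$ preserves $F^-$. It acts on $F^\pm$ as a fixed non-zero multiple of the differential action, plus a scalar depending on $s$. Since $\varphi$ preserves brackets, the multiple is $1$ and the scalar is $0$.

All weights of $F^\pm$ have coordinates in $[1-d,d-1]$. So they are distinct modulo $p$, and two of them that differ by a root modulo $p$ differ by that root exactly. Sort the generalized weight spaces of $\Lambda/\eta^k\Lambda$ by the parity of the sum of the coordinates. The two parts are $\mathfrak s$-stable. They reduce to $F^+$ and $F^-$, because $\lambda^+$ and $\lambda^-$ have opposite parities. The last assertion follows from Schur's lemma, applied to one power of $\eta$ at a time.

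We now identify $F$ with $F^+\oplus F^-$, and put $\mathfrak k=\overline{\mathfrak g}\cap(\operatorname{End}F^+\times\operatorname{End}F^-)$.

**Step 2.** *We have $\mathfrak k\supset\mathfrak{sl}(F^+)\times\mathfrak{sl}(F^-)$.*

*Proof.* We use Nori's theorem [N, Theorem 5.1]. For large $p$, the reduction of a finitely generated group of rational matrices contains all $\mathbb F_p$-points of order $p$ of its Zariski closure. So $\exp\delta$ and every $l\in L(\mathbb F_p)$ are induced on $(\mathcal S/\mathfrak m^{k+1})\otimes\mathbb F_p$ by elements $f_\delta$ and $f_l$ of $\widetilde\Gamma$.

The operator $\rho_p(f_l)$ normalizes $\varphi(\mathfrak s)$, and acts on it as $l$. By Step 1, it preserves $\Lambda^\pm$ and acts on each $F^\pm$ as a multiple of $l$. Hence $\mathfrak k$ is stable under $\mathrm{Sp}_{2g}(\mathbb F_p)$.

Let $X$ denote $X_k$ evaluated at the operators $\varphi(e_{ij})$. By Lemma 7,
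$$\varphi(f_\delta s)\equiv\varphi(s)+\eta^{k-1}[X,\varphi(s)]\pmod{\eta^k}.$$
So $\rho_p(f_\delta)\equiv z(1+\eta^{k-1}X)$, where $z$ is scalar on each of $\Lambda^\pm$. Choose a diagonal $l$ that multiplies $X_k$ by $4$. The commutator of $\rho_p(f_l)$ and $\rho_p(f_\delta)$ is then congruent to $1+3\eta^{k-1}X$ modulo $\eta^k$.

The $p$-adic logarithm of this commutator lies in $\mathfrak g$. Since $k\ge3$, it is congruent to $3\eta^{k-1}X$ modulo $\eta^k$. Thus $X_k\in\mathfrak k$ for both values of $k$, and Lemma 8 applies.

**Step 3.** *The rank of $\mathfrak g$ is at least $\dim V_p-2$.*

*Proof.* After an unramified extension of scalars, $\mathfrak k$ contains an element with distinct eigenvalues on $F$. Lift it to $Y\in\mathfrak g\cap\operatorname{End}\Lambda$. By Hensel's lemma, $Y$ is diagonal in some basis of $\Lambda$. Projection onto the diagonal matrices is an integral polynomial in $\operatorname{ad}Y$. So the diagonal parts of $\mathfrak g$ and $\overline{\mathfrak g}$ have the same dimension. By Step 2, this is at least $\dim V_p-2$.

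**Step 4.** *Either (a) or (b) holds.*

*Proof.* We use the standard fact that a proper semisimple subalgebra of $\mathfrak{sl}_n$ acting irreducibly has rank at most $n/2$.

Over any finite extension of scalars, a strict chain of $\mathfrak g$-submodules of $V_p$ reduces to a strict chain of $\mathfrak k$-submodules of $F$. By Step 2, the only such submodules are $0$, $F^+$, $F^-$ and $F$. So there are two cases.

If $V_p$ is absolutely irreducible, Step 3 gives $\mathfrak g\supset\mathfrak{sl}(V_p)$. This is (a).

Otherwise $g\ge3$ and $V_p=V'\oplus V''$, with irreducible summands of dimensions $\dim F^+$ and $\dim F^-$. Both dimensions tend to infinity with $p$. By Step 3, the derived algebra of $\mathfrak g$ maps onto both $\mathfrak{sl}(V')$ and $\mathfrak{sl}(V'')$. The dimensions differ by Lemma 2. So $\mathfrak g$ contains the product, and $\Gamma$ preserves each summand. This is (b). ∎

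## §6. Applications

Theorem 2 applies to the monodromy of any family of curves of genus $g\geq2$ with Zariski dense symplectic monodromy. The hyperelliptic family gives case (b).

**Corollary 1.** *Let $g\ge3$, and let $\Gamma$ be the centralizer of a hyperelliptic involution $\iota$. For large $p$, the closure of $\rho_p(\Gamma)$ contains the image of the product of the special unitary groups of the two eigenspaces of $\iota$.*

*Proof.* The symplectic image of $\Gamma$ has finite index in $\mathrm{Sp}_{2g}(\mathbb Z)$ [AC]. By (C), $\iota$ acts with opposite signs on $F^+$ and $F^-$, so $\rho_p(\iota)$ is not scalar. Hence (b) holds, and $V'$, $V''$ are the eigenspaces. ∎

For $g\ge3$, Morita [Mo] extended the Johnson homomorphism to a homomorphism $M_g\to(\Lambda^3H/H)\rtimes\mathrm{Sp}_{2g}$. Its restriction to $\Gamma$ defines a class in $H^1(\Gamma;\Lambda^3H/H)$.

*Remark.* If this class is non-zero, then (a) holds for large $p$. This special case follows more directly from [LW], as we now explain. Since $\Lambda^3H/H$ is irreducible, $\Gamma$ is Zariski dense in the semidirect product. By [N], it maps onto the $\mathbb F_p$-points.

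Let $I$ be the $h$-adic closure of the image of the Torelli group under $\rho_p$. It is a pro-$p$ group by (B), and its Frattini quotient is a quotient of the reduction of $\Lambda^3H/H$ modulo $p$ [J]. The $p$th powers of Dehn twists act trivially, and they normally generate the level $p$ subgroup of $\mathrm{Sp}_{2g}(\mathbb Z)$ [Me]. So $\Gamma$ and $M_g$ have the same image modulo the Frattini subgroup of $I$. Their images therefore have the same $h$-adic closure, and the same Zariski closure.

On a surface with one boundary component, Theorem 1 and [D] together rule out finite images for all subgroups except the virtually abelian ones.

**Corollary 2.** *Let $\Gamma$ be a subgroup of the mapping class group of $\Sigma^\circ$ that is not virtually abelian. Then some $f\in\Gamma$ has infinite order on $\bigoplus_cV_{p,c}$ for all large primes $p$.*

*Proof.* By Theorem 1 and Kronecker's theorem, we may assume that all eigenvalues of elements of $\Gamma$ on $H$ are roots of unity. The level $3$ subgroup of $\Gamma$ then acts unipotently on $H$, so its symplectic image is nilpotent.

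Let $\mathcal K$ be the Johnson kernel. The Torelli group is abelian modulo $\mathcal K$ [J], so $\Gamma$ is virtually solvable modulo $[\mathcal K,\mathcal K]$. But $\Gamma$ contains a free group of rank two [Mc]. Hence it contains a non-trivial element of $[\mathcal K,\mathcal K]$. By [D, Theorem 1.1], such an element has infinite order for all large $p$. ∎

We expect the dichotomy in Theorem 2 to have a geometric explanation.

**Conjecture.** If (b) holds for infinitely many $p$, then $\Gamma$ commutes with a hyperelliptic involution.
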